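\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Pn}{\mathbb{P}_n}

\begin{document}

\leftline{\large\bf ESTIMATING MEAN SURVIVAL TIME:}
\leftline{\large\bf A SHORT PROOF OF CONSISTENCY}
\vspace{.55cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small\bf ABSTRACT. In a linear model for right censored survival times, the intercept can be estimated by the mean of a truncated Kaplan-Meier distribution of the residuals. A theorem of Ding and Nan states that this estimator is strongly consistent, uniformly over slopes near the true one. We give a short proof based on the Dvoretzky-Kiefer-Wolfowitz inequality and the strong law of large numbers. A change of slope is treated as a small displacement of the data, and the survival curve is controlled in relative error. The proof needs only first moments and bounded densities. It also identifies the limit of the estimator whatever the supports are, and shows that a support condition left implicit in the original statement is necessary and sufficient for consistency.}

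\section{Introduction}\label{sec:intro}

The mean survival time is easy to interpret but hard to estimate, because follow-up usually ends before the longest lifetimes are seen. A linear regression model can overcome this. Its intercept is a mean on the residual scale, and on that scale the censoring times may be arbitrarily large even in a study of fixed length.

For a single sample, strong consistency of Kaplan-Meier type means goes back to \citet{SV} and \citet{SW}. In the regression setting of \citet{BJ} the residuals are computed from an estimated slope, and this destroys the independence of failure and censoring. \citet{LY} dealt with that difficulty for bounded covariates. \citet[Theorem 2.2]{DN} extended their method to unbounded covariates, and theirs is the only proof of that result known to us. All our references are to the arXiv version of their paper.

Their argument has four stages. Exponential inequalities for Vapnik-Chervonenkis classes control empirical processes indexed by slope and time. The corresponding population functions are differentiated in the slope, under a finite Fisher information condition. The Kaplan-Meier estimator is then compared with its limit at a wrong slope, and that limit with the true error distribution. Finally, a second moment bounds the growth of the truncation point, so that the absolute error of the survival curve can be integrated.

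Two observations remove most of this work. First, a small change of slope moves all but a small fraction of the residuals by a small amount, and the exceptional subjects can be chosen once for all nearby slopes. Probability is therefore needed only at the true slope, and population quantities at other slopes never appear. Second, a bound on the cumulative hazard is a bound on the \emph{relative} error of the survival curve. The true curve is integrable at $+\infty$, so the growth rate of the truncation point does not matter.

The individual tools are classical. The displacement argument is the one commonly used to bound the Kolmogorov distance by the square root of the Wasserstein distance; see e.g.\ \citet{Ross}. Comparing a product-limit estimator with its cumulative hazard and integrating by parts follows \citet{BC} and \citet{FR}, and Ding and Nan use this step too. In one-sample problems the relative error of the Kaplan-Meier estimator has been studied by \citet{Gill}, \citet{Yang} and \citet{Csorgo}, among others. Our contribution is to show that these tools suffice for the regression theorem. No result on censored data is assumed in the proofs.

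Section \ref{sec:int} states the results. Section \ref{sec:supp} specializes them to unbounded covariates and explains a necessary correction to the original statement. Section \ref{sec:con} contains some remarks, and Section \ref{sec:proofs} the proofs.

\section{Intercept estimation}\label{sec:int}

The model is
\begin{equation}\label{eq:model}
T=\alpha_0+X'\beta_0+\zeta,
\end{equation}
where $X\in\mathbb{R}^d$, and $\zeta$ has mean zero and is independent of the pair $(X,C)$ formed by the covariate and the censoring time. From $n$ independent copies of $(T,C,X)$ we observe $Y_i=\min(T_i,C_i)$, $\Delta_i=1(T_i\le C_i)$ and $X_i$. Sample averages are written $\Pn$. On the residual scale, put
\[
e=T-X'\beta_0,\qquad c=C-X'\beta_0,\qquad Z_\beta=Y-X'\beta,\qquad Z=Z_{\beta_0}=\min(e,c).
\]
Then $e$ and $c$ are independent and $Ee=\alpha_0$. Let $F$ be the distribution function of $e$ and let $S=1-F$. Let $\tau_e,\tau_c\in(-\infty,\infty]$ be the right endpoints of the supports of $e$ and $c$, and let $\tau=\min(\tau_e,\tau_c)$. Define
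\begin{align*}
N_{n,\beta}(t)&=\Pn 1(Z_\beta\le t,\ \Delta=1), & \nu(t)&=P(Z\le t,\ \Delta=1),\\
R_{n,\beta}(t)&=\Pn 1(Z_\beta\ge t), & r(t)&=P(Z\ge t).
\end{align*}
Note that $r(t)>0$ for $t<\tau$ and $r(t)=0$ for $t>\tau$. The Kaplan-Meier estimator at slope $\beta$ is
\begin{equation}\label{eq:KM}
\hat S_{n,\beta}(t)=1-\hat F_{n,\beta}(t)=\prod_{i:\,Z_{\beta,i}\le t}(1-q_i),
\qquad q_i=\frac{\Delta_i}{nR_{n,\beta}(Z_{\beta,i})}.
\end{equation}
Fix $\varepsilon>0$. We use the neighborhood and the truncation point of \citet{DN}:
\[
B_n=\{\beta:|\beta-\beta_0|\le n^{-3\varepsilon}\},\qquad
\hat\tau_n=\sup\{t:R_{n,\beta}(t)\ge n^{-\varepsilon}\mbox{ for some }\beta\in B_n\}.
\]
The point $\hat\tau_n$, which they call $T_n$, is finite. The intercept estimator is the mean of the distribution obtained by resetting $\hat F_{n,\beta}$ to $1$ beyond $\hat\tau_n$, that is,
\begin{equation}\label{eq:alpha}
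\hat\alpha_{n,\beta}=\hat\tau_n-\int_{-\infty}^{\hat\tau_n}\hat F_{n,\beta}(t)\,dt .
\end{equation}

We need two regularity conditions.
\begin{enumerate}
\item[] {\em Condition A.} $E|X|<\infty$ and $E|e|<\infty$.
\item[] {\em Condition B.} The variables $e$ and $c$ have bounded densities.
\end{enumerate}
Both follow from Conditions 1--4 of \citet{DN}. Those require second moments of $X$ and $e$, a bounded error density with bounded derivative and finite Fisher information, and a uniformly bounded conditional density $g(\cdot\mid x)$ of $C$ given $X=x$. The last requirement gives $c$ the bounded density $t\mapsto Eg(t+X'\beta_0\mid X)$.

\begin{thm}\label{thm:ratio}
Assume Conditions A and B, and let $0<\varepsilon<1/2$. Then, almost surely, $\hat\tau_n\to\tau$ and
\[
\rho_n:=\sup\biggl\{\biggl|\frac{\hat S_{n,\beta}(t)}{S(t)}-1\biggr|:\ \beta\in B_n,\ t<\hat\tau_n\biggr\}\to0 .
\]
\end{thm}

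The proof shows that the denominators are positive for large $n$. Integrating in $t$ leads to the main result.

\begin{thm}\label{thm:main}
Assume Conditions A and B, and let $0<\varepsilon<1/2$. Then, almost surely,
\begin{equation}\label{eq:limit}
\sup_{\beta\in B_n}\bigl|\hat\alpha_{n,\beta}-E\min(e,\tau)\bigr|\to0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:cons}
\sup_{\beta\in B_n}|\hat\alpha_{n,\beta}-\alpha_0|\to0\quad\mbox{almost surely}
\end{equation}
if and only if $\tau_e\le\tau_c$.
\end{thm}

Statement (\ref{eq:cons}) is the conclusion of Theorem 2.2 of \citet{DN}, where $\varepsilon\le1/8$. It gives strong consistency of $\hat\alpha_{n,\hat\beta_n}$ for any slope estimator $\hat\beta_n$ that almost surely lies in $B_n$ for all large $n$. It gives consistency in probability if $P(\hat\beta_n\in B_n)\to1$.

\section{Unbounded covariate support}\label{sec:supp}

Ding and Nan assume that $\beta_0\ne0$ and that the scalar covariate has an everywhere positive density. Their proof (Section 7.3) uses this to assert that, for every $t$, the probability $P(C>t+\beta_0x\mid X=x)$ is positive on some range of $x$. That assertion gives $\tau_c=\infty$, and with it their theorem is a special case of Theorem \ref{thm:main}. The next proposition provides a mild sufficient condition. Its assumption on $C$ holds whenever $C$ is independent of $X$ or is bounded below.

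\begin{proposition}\label{prop:supp}
Suppose that the support of $X'\beta_0$ is unbounded below, and that $P(C\ge u\mid X)>0$ almost surely for some constant $u$. Then $\tau_c=\infty$. Hence (\ref{eq:cons}) holds under the assumptions of Theorem \ref{thm:main}.
\end{proposition}

Indeed, for every $t$,
\[
P(c\ge t)\ge E\bigl\{1(X'\beta_0\le u-t)\,P(C\ge u\mid X)\bigr\}>0 .
\]

Some restriction on how $C$ depends on $X$ is unavoidable. Let $X$ and $e$ be standard normal, let $U$ be uniform on $(-1,0)$, all independent, and set $T=X+e$ and $C=X+U$. Every hypothesis printed in Theorem 2.2 of \citet{DN} is satisfied. But $c=U$, so $\tau=0$, and the limit in (\ref{eq:limit}) is $-(2\pi)^{-1/2}$ whereas $\alpha_0=0$. The support condition must therefore be read as a hypothesis of their theorem. Since Theorem \ref{thm:main} is an equivalence, it establishes their conclusion in every model that satisfies their hypotheses and in which that conclusion is true.

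\section{Concluding remarks}\label{sec:con}

The point $\hat\tau_n$ depends on $\beta_0$ through $B_n$. One may instead truncate at the observable point $\hat\tau_n(\beta)=\sup\{t:R_{n,\beta}(t)\ge n^{-\varepsilon}\}$. For $\beta\in B_n$ we have $\hat\tau_n(\beta)\le\hat\tau_n$, and Section \ref{sec:pf1} shows that $\inf_{\beta\in B_n}\hat\tau_n(\beta)\to\tau$. The proof of Theorem \ref{thm:main} thus applies to this choice without change.

Condition B allows $C$ to have an atom at the end of follow-up. For instance, $c$ has a bounded density as soon as $X'\beta_0$ has one and is independent of $C$.

No rate of convergence is needed for the survival curve, but the method does provide one. If $E|X|^2<\infty$ and $\varepsilon<1/4$, take $h=n^{-2\varepsilon}$ in the proof of Lemma \ref{lem:shift}. The fraction of residuals that move by more than $h$ is then at most $h\,\Pn|X|^2$, so $\delta_n=O(n^{-2\varepsilon})$. Lemma \ref{lem:det} now yields the rate $O(n^{-\varepsilon})$ of equation (2.11) in \citet{DN}, even for the relative error.

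\section{Proofs of technical results}\label{sec:proofs}

Besides the strong law of large numbers and the Borel-Cantelli lemma, we use the inequality of \citet{DKW} with the constant of \citet{Massart}. If $G_n$ is the empirical distribution function of $n$ independent observations from an arbitrary distribution function $G$, then
\begin{equation}\label{eq:DKW}
P\Bigl(\sup_t|G_n(t)-G(t)|>x\Bigr)\le2\exp(-2nx^2),\qquad x>0 .
\end{equation}
Conditions A and B and $0<\varepsilon<1/2$ are assumed throughout.

\subsection{Technical lemmas}

\begin{lem}\label{lem:shift}
Almost surely there are numbers $\delta_n=o(n^{-\varepsilon})$ such that, for all large $n$, we have $\delta_n\ge n^{-1/2}$ and
\[
|R_{n,\beta}(t)-r(t)|\le\delta_n,\qquad |N_{n,\beta}(t)-\nu(t)|\le\delta_n
\qquad(\beta\in B_n,\ t\in\mathbb{R}).
\]
\end{lem}

\begin{proof}
Apply (\ref{eq:DKW}) with $x_n=(\log n/n)^{1/2}$ to $-Z$, and to the variable that equals $\arctan Z$ if $\Delta=1$ and $2$ if $\Delta=0$. By Borel-Cantelli, almost surely both differences at $\beta=\beta_0$ are at most $x_n$ for all $t$ and all large $n$.

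Let $h=n^{-3\varepsilon/2}$. For $\beta\in B_n$ we have $|Z_{\beta,i}-Z_i|\le h^2|X_i|$. This is at most $h$ unless $|X_i|>1/h$, and the fraction of such subjects is at most $h\,\Pn|X|$. Hence
\begin{align*}
R_{n,\beta_0}(t+h)-h\,\Pn|X|&\le R_{n,\beta}(t)\le R_{n,\beta_0}(t-h)+h\,\Pn|X|,\\
N_{n,\beta_0}(t-h)-h\,\Pn|X|&\le N_{n,\beta}(t)\le N_{n,\beta_0}(t+h)+h\,\Pn|X|.
\end{align*}
Since $P(Z\in I)\le P(e\in I)+P(c\in I)$ for every interval $I$, Condition B makes $r$ and $\nu$ Lipschitz, with constant $L$, say. So we may take $\delta_n=x_n+h(L+\Pn|X|)$, which is $o(n^{-\varepsilon})$ by the strong law.
\end{proof}

The second lemma is deterministic. We fix $n$ and $\beta$ and drop them from the notation.

\begin{lem}\label{lem:det}
Let $n\ge4$ and $\delta\ge n^{-1/2}$, and suppose that $|R-r|\le\delta$ and $|N-\nu|\le\delta$ on $\mathbb{R}$. If $r(t)\ge2\delta$, then $S(t)$ and $\hat S(t)$ are positive and
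\[
|\log\hat S(t)-\log S(t)|\le 8\delta/r(t).
\]
\end{lem}

\begin{proof}
Integrals are over $(-\infty,t]$ unless marked otherwise. On this range $R\ge r/2\ge\delta$. By independence, $r(s)=S(s)P(c\ge s)$ and $d\nu(s)=P(c\ge s)\,dF(s)$. Hence $S(t)>0$ and $\int d\nu/r=-\log S(t)$. The $q_i$ occurring in (\ref{eq:KM}) sum to $\int dN/R$ and satisfy
\[
q_i\le\frac{2}{nr(t)}\le\frac1{n\delta}\le\frac12 .
\]
Thus $\hat S(t)>0$, and
\[
\log\frac{S(t)}{\hat S(t)}
=\sum_{i:\,Z_{\beta,i}\le t}\{-\log(1-q_i)-q_i\}
+\int\frac{d(N-\nu)}{R}+\int\frac{r-R}{Rr}\,d\nu .
\]
Since $0\le-\log(1-q)-q\le q^2$ on $[0,1/2]$, the sum lies between $0$ and
\[
n\cdot\frac{2}{nr(t)}\cdot\frac1{n\delta}\le\frac{2\delta}{r(t)} .
\]
Since $1/R$ is nondecreasing and left continuous, integration by parts gives
\[
\biggl|\int\frac{d(N-\nu)}{R}\biggr|
=\biggl|\frac{N(t)-\nu(t)}{R(t)}-\int_{(-\infty,t)}(N-\nu)\,d\Bigl(\frac1R\Bigr)\biggr|
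\le\frac{2\delta}{R(t)}\le\frac{4\delta}{r(t)} .
\]
Finally, $d\nu\le-dr$ as measures and $r$ is continuous, so the last term has absolute value at most $2\delta\int(-dr)/r^2\le2\delta/r(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ratio}}\label{sec:pf1}

Work on the event of Lemma \ref{lem:shift}, with $n\ge4$ so large that its bounds hold and $3\delta_n\le n^{-\varepsilon}$. If $t<\hat\tau_n$, then $R_{n,\beta}(t)\ge n^{-\varepsilon}$ for some $\beta\in B_n$, and so
\begin{equation}\label{eq:risk}
r(t)\ge n^{-\varepsilon}-\delta_n\ge2\delta_n>0 .
\end{equation}
This inequality does not involve $\beta$. Lemma \ref{lem:det} therefore gives, for every $\beta\in B_n$ and $t<\hat\tau_n$,
\[
\biggl|\log\frac{\hat S_{n,\beta}(t)}{S(t)}\biggr|\le\frac{8\delta_n}{n^{-\varepsilon}-\delta_n}\to0 ,
\]
and hence $\rho_n\to0$. It also follows from (\ref{eq:risk}) that $\hat\tau_n\le\tau$. Conversely, fix $t<\tau$. For large $n$ we have $R_{n,\beta}(t)\ge r(t)-\delta_n\ge n^{-\varepsilon}$ for all $\beta\in B_n$, so $\hat\tau_n\ge t$. Thus $\hat\tau_n\to\tau$.
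\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

For real $u$ let $m(u)=E\min(e,u)=u-\int_{-\infty}^uF(t)\,dt$. By Theorem \ref{thm:ratio} and dominated convergence, $m(\hat\tau_n)\to E\min(e,\tau)$ almost surely. Fix an integer $k<\tau$. By (\ref{eq:alpha}), for large $n$ and all $\beta\in B_n$,
\begin{align}
|\hat\alpha_{n,\beta}-m(\hat\tau_n)|
&\le\int_{-\infty}^{\hat\tau_n}|\hat F_{n,\beta}(t)-F(t)|\,dt\notag\\
&\le\rho_n\int_k^\infty S(t)\,dt+\int_{-\infty}^kF(t)\,dt+\int_{-\infty}^k\hat F_{n,\beta}(t)\,dt .\label{eq:split}
\end{align}
The first term is $\rho_nE(e-k)^+$, which tends to zero, and the second is $E(k-e)^+$. For the third, the inequality $1-\prod(1-q_i)\le\sum q_i$ gives $\hat F_{n,\beta}(t)\le N_{n,\beta}(t)/R_{n,\beta}(k)$ for $t\le k$. Because $Z=e$ when $\Delta=1$, it follows that
\[
\int_{-\infty}^k\hat F_{n,\beta}(t)\,dt
\le\frac{\Pn\{\Delta(k-Z_\beta)^+\}}{R_{n,\beta}(k)}
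\le\frac{\Pn(k-e)^++n^{-3\varepsilon}\,\Pn|X|}{r(k)-\delta_n}.
\]
Insert this in (\ref{eq:split}) and apply the strong law. Almost surely, for all integers $k<\tau$,
\[
\limsup_{n\to\infty}\ \sup_{\beta\in B_n}|\hat\alpha_{n,\beta}-m(\hat\tau_n)|
\le\Bigl\{1+\frac1{r(k)}\Bigr\}E(k-e)^+ .
\]
As $k\to-\infty$ we have $r(k)\to1$ and $E(k-e)^+\to0$, which proves (\ref{eq:limit}). Finally, $\alpha_0-E\min(e,\tau)=E(e-\tau)^+$, and this vanishes exactly when $\tau_e\le\tau_c$.
\hfill$\Box$

\end{document}
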